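\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Tutte polynomials of tree-like graphs]{The Tutte polynomial of locally tree-like graphs\\ in the strip $0\le x\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Tutte polynomial $T_G(x,y)$ has an exponential growth rate along every locally convergent sequence of locally tree-like graphs whose degrees are bounded and at least three. This holds for all $0\le x\le1$ and $y\ge0$ with $(x,y)\ne(0,0)$, the graphs being bridgeless when $x=0$. For regular graphs we compute the rate explicitly. This proves one conjecture of Bencs and Csikv\'ari (2022), and supplies the remaining cases of a second one, according to which the rate exists for regular graphs of large girth in the whole positive quadrant. For $x<1$ the random-cluster weights have mixed signs; we replace them by a probability measure on sets of vertices. As an application, we count strongly connected orientations, and their degree sequences, up to subexponential factors.
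\end{abstract}

\maketitle

\section{Motivation and Overview}

\subsection{Introduction}
The Tutte polynomial of a graph $G=(V,E)$ is
\[
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}(y-1)^{k(A)+|A|-|V|},
\]
where $k(A)$ is the number of connected components of $(V,A)$. Its coefficients are nonnegative, and its values in the positive quadrant count spanning trees, forests, connected subgraphs and several kinds of orientations. A basic question in the theory of sparse graph limits is whether the exponential growth rate of these quantities is determined by local structure.

Let $d\ge3$, and let $(G_n)$ be a sequence of $d$-regular graphs whose girth tends to infinity. Bencs and Csikv\'ari \cite{BC22} proved that
\begin{equation}\label{e:BC}
\lim_{n\to\infty}T_{G_n}(x,y)^{1/|V(G_n)|}=\frac{(d-1)^{d-1}}{\bigl((d-1)^2-x\bigr)^{d/2-1}}
\end{equation}
for $1\le x\le d-1$ and $0\le y\le1$, and they also found the limit for $x>d-1$ and $0\le y\le 1$. Their argument does not apply when $x<1$. In the introduction of \cite{BC22} they put forward two conjectures.
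\begin{enumerate}
\item[\textbf{(C1)}] Formula \eqref{e:BC} remains true for $0\le x<1$ and $0\le y\le1$, except at $(0,0)$.
\item[\textbf{(C2)}] The limit in \eqref{e:BC} exists for all $x,y>0$, and also when $x=0$ or $y=0$ if the graphs have no loops and no bridges.
\end{enumerate}
A bridge makes $T_G(0,y)$ vanish, so bridges must be excluded at $x=0$ in \textbf{(C1)} as well.

In this paper we treat the whole strip $0\le x\le1$, $y\ge0$. Theorems \ref{t:main} and \ref{t:low} give the existence of the limit for locally tree-like graphs that need not be regular, and Theorem \ref{t:reg} evaluates it in the regular case. Conjecture \textbf{(C1)} follows. Since the strip is the part of the quadrant not covered by earlier work, so does \textbf{(C2)}; see Corollary \ref{c:conj}.

The difficulty for $x<1$ is that the terms in the definition of $T_G$ have mixed signs. Large components cannot be neglected on the grounds that there are few of them, because their contribution is subject to cancellations. This is a real effect. A path and a cycle on $N$ vertices look alike locally, but their Tutte polynomials are $x^{N-1}$ and $y+x+\dots+x^{N-1}$, which have different growth rates when $0<x<1$.

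Our proof has three ingredients. First, we merge a random set of vertices into a single vertex, choosing the set with probability proportional to a weighted Tutte polynomial of the resulting graph. Secondly, we expand over the edges outside a ball, with nonnegative coefficients that do not depend on what is merged inside the ball. This reduces the density of the random set to a contracting recursion on a tree. Thirdly, exponential volume growth provides a sparse connected set of vertices that comes close to every vertex. Contracting this set allows us to undo the merging at a small cost, and it also shows that the growth rate is constant in $y\in[0,1]$.

\subsection{Relation to earlier work}
The case $x=y=1$ is that of spanning trees. It is due to McKay \cite{McK83} for regular graphs with few short cycles, and to Lyons \cite{Lyo05} for sequences that converge locally in the sense of Benjamini and Schramm \cite{BS01}. Ab\'ert and Hubai \cite{AH15} asked at which other points the same kind of convergence holds. The method of root moments \cite{AH15,CF16} gives convergence when $q=(x-1)(y-1)$ is large in modulus in terms of $y$ and the maximal degree. It does not reach our strip, where $|q|\le|y-1|$.

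For $x,y>1$, the Tutte polynomial is a multiple of the random-cluster partition function. On locally tree-like graphs the Ising case $q=2$ was solved by Dembo and Montanari \cite{DM10}, and the Potts model was studied in \cite{DMS13,DMSS14}. For $d$-regular graphs of large girth, Bencs, Borb\'enyi and Csikv\'ari \cite{BBC23} proved convergence for all real $q\ge2$, and the recent preprint \cite{RC26} covers all $q>0$. Together with \cite{BC22}, these results settle the half-plane part $x\ge1$ of \textbf{(C2)}. We know of no earlier result for $x<1$.

Several of our tools are adapted from known ones. Merging vertices is a form of the ghost vertex construction for a magnetic field (see \cite{Gri06}). Integration in the field, the use of concavity to forget boundary conditions on trees, and the stationarity of the Bethe functional are standard for ferromagnets \cite{DM10,DMS13}. Lemma \ref{l:exp} is a relative version of the activity expansions of Tutte \cite{Tut54} and of Gordon and Traldi \cite{GT90}. The independence of the limit from $y\in[0,1]$ was discovered for $x\ge1$ in \cite{BC22}; our proof for $x<1$ is different.

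\subsection{Outline}
Section \ref{s:prel} fixes the setting and states the auxiliary results. Section \ref{s:high} deals with $y>1$, and Section \ref{s:low} with $y\le1$. Applications are given in Section \ref{s:app}. The proofs of three lemmas are postponed to Section \ref{s:proofs}.

\section{Setting and Auxiliary Results}\label{s:prel}

\subsection{Deletion and contraction}
Auxiliary graphs may have loops and multiple edges. We use the following standard facts \cite[Chapter X]{Bol98}. If an edge $e$ of $H$ is a loop, then $T_H=yT_{H\setminus e}$. If it is a bridge, then $T_H=xT_{H/e}$. Otherwise $T_H=T_{H\setminus e}+T_{H/e}$. Identifying two vertices from different components does not change $T_H$. In particular, for $0\le x\le1$, $y\ge0$ and an edge $e$ that is not a loop,
\begin{equation}\label{e:minor}
T_H\ge\max(T_{H\setminus e},T_{H/e})\ \text{ if $e$ is not a bridge},\qquad T_H\ge xT_{H/e}\ \text{ always}.
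\end{equation}

For the rest of this section and throughout Section \ref{s:high}, we fix $0\le x\le1$ and $y>1$, and we put
\[
\beta=y-1>0,\qquad q=(x-1)\beta\le0,\qquad\text{so that}\quad q+\beta=x\beta .
\]
With the convention $0^0=1$, define
\[
Z(H)=\sum_{A\subseteq E(H)}q^{k(A)-1}\beta^{|A|}.
\]
If $H$ is connected, then
\begin{equation}\label{e:ZT}
Z(H)=\beta^{|V(H)|-1}\,T_H(x,y)\ge0 .
\end{equation}
For every $H$, connected or not, we have
\begin{equation}\label{e:dc}
Z(H)=Z(H\setminus e)+\beta Z(H/e),\qquad Z(H)=x\beta\,Z(H/e)\ \text{ if $e$ is a bridge}.
\end{equation}
Here contracting a loop means deleting it, and the second identity follows from the first because $Z(H\setminus e)=qZ(H/e)$ for a bridge.

\subsection{Locally tree-like sequences}
We write $B_r(u)$ for the subgraph induced by the vertices within distance $r$ of $u$, rooted at $u$. Our standing assumption is the following.
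\begin{enumerate}
\item[\textbf{(A)}] The graphs $G_n$ are finite and simple, and all their degrees lie in $[3,\Delta]$ for a fixed $\Delta$. For every $r$, the proportion of vertices $u$ of $G_n$ for which $B_r(u)$ is not a tree tends to $0$.
\end{enumerate}
We say that $G_n$ \emph{converges locally} to a random rooted tree $(\T,o)$ if, for every $r$, the law of $B_r(u)$ for a uniform vertex $u$ converges to the law of $B_r(o)$. We then write $D$ for the degree of $o$. A $d$-regular sequence with $d\geq3$ that satisfies \textbf{(A)} converges locally to the $d$-regular tree.

We usually drop the index $n$ and write $G=(V,E)$, $N=|V|$ and $m=|E|$. Note that $N\to\infty$ under \textbf{(A)}. Fix a set $O\subseteq V$ containing exactly one vertex of each component of $G$. A set $U\supseteq O$ is \emph{admissible} if its intersection with each component of $G$ induces a connected graph.

\begin{lemma}\label{l:back}
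Assume {\rm\textbf{(A)}}. For every $\delta>0$ there is $\rho<\infty$ such that the following holds for all large $n$. Every $S\subseteq V$ is contained in an admissible set $U$ with
\[
|U|\le\delta N+\rho|S| .
\]
In particular, $|O|=o(N)$.
\end{lemma}

\subsection{An expansion with nonnegative coefficients}
Let $K$ be a connected graph whose edges are linearly ordered. Let $\C(K)$ be the family of sets $A\subseteq E(K)$ such that $(V(K),A)$ is connected. For $A\in\C(K)$, let $\iota_K(A)$ be the number of edges $e\in A$ that are bridges of the spanning subgraph with edge set $A\cup\{e':e'>e\}$. Identifying vertices creates no bridges. Hence, if $K'$ is obtained from $K$ by identifying vertices, then
\begin{equation}\label{e:iota}
\C(K)\subseteq\C(K')\qquad\text{and}\qquad\iota_{K'}(A)\le\iota_K(A)\quad\text{for }A\in\C(K).
\end{equation}

\begin{lemma}\label{l:exp}
Let $H$ be a graph and let $B$ be a nonempty set of vertices, called terminals. Let $E'$ be a linearly ordered set of edges that contains every edge with an endpoint outside $B$. Let $K$ be obtained from $(V(H),E')$ by identifying all terminals, and assume that $K$ is connected. Then
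\[
Z(H)=\sum_{A\in\C(K)}\beta^{|A|}\,x^{\iota_K(A)}\,Z(H^A),
\]
where $H^A$ is obtained from $H$ by contracting $A$ and deleting $E'\setminus A$.
\end{lemma}

The point of the lemma is that the coefficients are nonnegative and depend only on $K$. Here is a first consequence.

\begin{corollary}\label{c:mono}
If $H$ is connected and $H'$ is obtained from $H$ by identifying two vertices, then $Z(H)\le Z(H')$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:exp} to $H$, with the two vertices as terminals, and to $H'$, with the merged vertex as the only terminal. In both cases take for $E'$ the set of all edges, so that $K=H'$. The graph $H^A$ has no edges and at most two vertices, so $Z(H^A)\in\{1,q\}$. On the other hand $Z((H')^A)=1\ge q$.
\end{proof}

\subsection{A recursion on trees}
Define the nondecreasing function
\begin{equation}\label{e:f}
f(X)=1+\frac{\beta(X-1)}{X-1+x\beta}\quad(1<X<\infty),\qquad f(\infty)=y .
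\end{equation}
It takes values in $(1,y]$. Let $(\T,o)$ be a rooted tree with all degrees in $[3,\Delta]$, and let $t>0$ and $r\ge1$. Assign arbitrary \emph{boundary values} $X_z\in[1+t,\infty]$ to the vertices $z$ at depth $r$. For the vertices $w$ of smaller depth, set
\begin{equation}\label{e:rec}
X_w=(1+t)\prod_{c\text{ child of }w}f(X_c).
\end{equation}

\begin{lemma}\label{l:tree}
Fix $t>0$. As $r\to\infty$, the value $X_o$ converges to a limit $X_\T(t)$, uniformly in the tree and in the boundary values. The limit does not depend on the boundary values, and it satisfies
\begin{equation}\label{e:pos}
X_\T(t)-1+q\ge t(1-q)\ge t .
\end{equation}
\end{lemma}

\section{Main Results for $y>1$}\label{s:high}

\subsection{Statements}
The first theorem gives the growth rate in terms of the recursion \eqref{e:rec}.

\begin{theorem}\label{t:main}
Let $(G_n)$ satisfy {\rm\textbf{(A)}} and converge locally to $(\T,o)$. Let $0\le x\le1$ and $y>1$. If $x=0$, assume that the graphs are bridgeless. Then $N^{-1}\log T_{G_n}(x,y)$ converges to the finite limit
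\begin{equation}\label{e:phi}
\varphi(x,y)=\frac{\E D}{2}\log y-\log(y-1)-\int_0^\infty\E\biggl[\frac{1-q}{(1+t)\,(X_\T(t)-1+q)}\biggr]dt .
\end{equation}
In particular,
\begin{equation}\label{e:phi0}
\varphi(0,y)=\E\log\sum_{j=1}^{D-1}y^{\,j-D/2}.
\end{equation}
\end{theorem}

For regular graphs the integral can be evaluated.

\begin{theorem}\label{t:reg}
In the setting of Theorem \ref{t:main}, suppose that the graphs are $d$-regular. Let $Y$ be the unique positive root of
\begin{equation}\label{e:Y}
Y^{d-1}=(y-1)(Y+Y^2+\dots+Y^{d-2})+y-x(y-1),
\end{equation}
and let $\sigma=1+Y+\dots+Y^{d-2}$. Then
\begin{equation}\label{e:td}
\lim_{n\to\infty}T_{G_n}(x,y)^{1/N}=\frac{\sigma^{d-1}}{\bigl(Y\sigma^2-xY^{d-1}\bigr)^{d/2-1}} .
\end{equation}
\end{theorem}

\begin{remark}\label{r:root}
\begin{enumerate}[(a)]
\item Since $y-x(y-1)\ge1$, equation \eqref{e:Y} has exactly one positive root by Descartes' rule of signs. The equation is equivalent to $(y-Y)\sigma=x(y-1)$, and the root lies in $(1,y]$.
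\item As $y\downarrow1$ we have $Y\to1$ and $\sigma\to d-1$. Thus the right-hand side of \eqref{e:td} tends to that of \eqref{e:BC}.
\end{enumerate}
\end{remark}

\subsection{Merging a random set of vertices}
In this subsection the hypotheses of Theorem \ref{t:main} are in force. For $S\subseteq V$, let $G_S$ be obtained from $G$ by identifying all vertices of $S\cup O$ into one vertex, denoted by $*$. Edges inside $S\cup O$ become loops. The graph $G_S$ is connected, so $Z(G_S)\ge0$. For $t\ge0$ we define
\[
P(t)=\sum_{S\subseteq V\setminus O}t^{|S|}\,Z(G_S).
\]
By \eqref{e:ZT},
\begin{equation}\label{e:P0}
P(0)=\beta^{N-|O|}\,T_G(x,y).
\end{equation}
We first control $P(t)$ for large and for small $t$.

\begin{proposition}\label{p:ends}
For every $t>0$,
\begin{equation}\label{e:large}
t^{N-|O|}\,y^m\le P(t)\le(1+t)^{N-|O|}\,y^m .
\end{equation}
Moreover, there is a constant $C=C(x,y)\ge1$ such that, with $\delta$ and $\rho$ as in Lemma \ref{l:back} and for all large $n$,
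\begin{equation}\label{e:small}
P(0)\le P(t)\le C^{\delta N}(1+tC^\rho)^N\,P(0).
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{c:mono}, $Z(G_S)$ is nondecreasing in $S$. Also $Z(G_V)=y^m$. This gives \eqref{e:large}.

Let $U$ be admissible, and let $F$ be the edge set of a maximal forest of the graph induced by $U$, so that $|F|=|U|-|O|$. Put $c=x$ if $x>0$, and $c=1$ if $x=0$. Contract the edges of $F$ one at a time and use \eqref{e:minor}. When $x=0$, no bridge is met, since $G$ is bridgeless and contraction creates no bridges. We obtain $T_G\ge c^{|F|}T_{G/F}$. The edges of $F$ are loops in $G_U$, so $T_{G_U}=y^{|F|}T_{G/F}$. By \eqref{e:ZT} and \eqref{e:P0},
\[
Z(G_U)=\beta^{N-|U|}y^{|F|}\,T_{G/F}\le C^{|F|}P(0),\qquad C=\frac{y}{c\beta}\ge1 .
\]
Monotonicity and Lemma \ref{l:back} now give $Z(G_S)\le C^{\delta N+\rho|S|}P(0)$ for every $S$. Summing over $S$ proves \eqref{e:small}.
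\end{proof}

For $t>0$, let $\pi_t$ be the probability measure on subsets of $V\setminus O$ given by $\pi_t(S)=t^{|S|}Z(G_S)/P(t)$. The mean of $|S|$ under $\pi_t$ is $tP'(t)/P(t)$. The next proposition, which is the main step of the proof, computes it.

\begin{proposition}\label{p:dens}
For every $t>0$,
\[
\lim_{n\to\infty}\frac{tP'(t)}{NP(t)}=\E\,p_t(X_\T(t)),\qquad\text{where}\quad p_t(X)=\frac{t}{1+t}\cdot\frac{X}{X-1+q}.
\]
\end{proposition}

\begin{proof}
Fix integers $r,L\ge1$. Let $u$ be a vertex such that $B_{r+L}(u)$ is a tree that does not meet $O$. By \textbf{(A)} and Lemma \ref{l:back}, all but $o(N)$ vertices have this property. We estimate $\pi_t(u\in S)$.

\smallskip
\emph{Step 1: expansion outside the ball.} Let $B$ be the vertex set of $B_r(u)$, and let $\partial$ be the set of vertices at distance $r$ from $u$. Let $E'$ be the set of edges of $G$ with an endpoint outside $B$, in some fixed order. Write $S=S_1\cup S_2$, with $S_1\subseteq B$ and $S_2\subseteq V\setminus(B\cup O)$.

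Apply Lemma \ref{l:exp} to $G_S$, the terminals being $*$ and the vertices of $B$. The graph $K=K(S_2)$ is obtained from $(V,E')$ by identifying $B\cup S_2\cup O$. It is connected and does not depend on $S_1$. For $A\in\C(K(S_2))$, put
\[
c(A,S_2)=t^{|S_2|}\beta^{|A|}x^{\iota_{K(S_2)}(A)}\ge0 .
\]
Let $\omega=\omega(A,S_2)$ be the partition of $\partial\cup\{*\}$ induced by the components of $(V,A)$ after $S_2\cup O$ has been identified into $*$. The graph $(G_S)^A$ is obtained from the tree $B_r(u)$ and an isolated vertex $*$ by identifying each block of $\omega$, and then identifying $S_1$ with $*$. Call this graph $H(\omega,S_1)$, and set
\[
Q_\omega=\sum_{S_1\subseteq B}t^{|S_1|}Z(H(\omega,S_1)),\qquad
R_\omega=\sum_{u\in S_1\subseteq B}t^{|S_1|}Z(H(\omega,S_1)).
\]
Then $P(t)=\sum c(A,S_2)Q_\omega$. As $P(t)>0$, the weights $c(A,S_2)$ do not all vanish. Let $\mu$ be the probability measure proportional to them. We have shown that
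\begin{equation}\label{e:ratio}
\pi_t(u\in S)=\frac{\int R_\omega\,d\mu}{\int Q_\omega\,d\mu}.
\end{equation}

\smallskip
\emph{Step 2: long connections are rare.} Call $\omega$ \emph{simple} if all blocks that do not contain $*$ are singletons. We claim that
\begin{equation}\label{e:bad}
\mu(\omega\text{ is not simple})\le\frac{|\partial|}{tL}.
\end{equation}
For $z\in\partial$, let $\mathcal B_z$ be the set of pairs $(A,S_2)$ for which the component of $z$ in $(V,A)$ avoids $S_2\cup O$ and has at least $L$ vertices outside $B$. A path in $E'$ between two distinct vertices of $\partial$ must leave the tree $B_{r+L}(u)$. Hence, if $\omega(A,S_2)$ is not simple, then $(A,S_2)\in\mathcal B_z$ for some $z$.

Let $(A,S_2)\in\mathcal B_z$, and let $w\notin B$ lie in the component of $z$. By \eqref{e:iota} and because $x\le1$,
\[
c(A,S_2\cup\{w\})\ge t\,c(A,S_2).
\]
The map $(A,S_2,w)\mapsto(A,S_2\cup\{w\})$ is injective, since $w$ is the only vertex of $S_2\cup\{w\}$ in the component of $z$. There are at least $L$ choices for $w$, so $tL\,\mu(\mathcal B_z)\le1$. This proves \eqref{e:bad}.

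\smallskip
\emph{Step 3: simple partitions.} Let $\omega$ be simple. Say that a vertex of $B$ is \emph{marked} if it belongs to $S_1$ or to the block of $*$. Then $Q_\omega$ is the sum, over $S_1$ and over edge sets $A_1$ of the tree $B_r(u)$, of $t^{|S_1|}\beta^{|A_1|}$ times a factor $q$ for each component of $(B,A_1)$ without marked vertices.

For $w\in B$, consider the same sum on the subtree formed by $w$ and its descendants. Let $b_w$ be the contribution of the terms in which the component of $w$ has a marked vertex. Let $a_w$ be the contribution of the other terms, with the factor $q$ of that component left out. For $z\in\partial$, the pair $(a_z,b_z)$ equals $(0,1+t)$ if $z$ is in the block of $*$, and $(1,t)$ otherwise. For $w\notin\partial$, we split according to the state of the edge to each child $c$ and use $q+\beta=x\beta$. This gives
\[
a_w=\prod_c(x\beta a_c+b_c),\qquad a_w+b_w=(1+t)\prod_c(x\beta a_c+yb_c).
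\]
By induction, $b_w>0$ for all $w$, and $a_w>0$ for $w\notin\partial$. The ratios $X_w=1+b_w/a_w$ satisfy \eqref{e:rec}, with boundary values in $\{1+t,\infty\}$. Finally,
\[
Q_\omega=qa_u+b_u=a_u(X_u-1+q),\qquad R_\omega=\frac{t}{1+t}(a_u+b_u)=\frac{t}{1+t}\,a_uX_u .
\]

\smallskip
\emph{Step 4: conclusion.} Let $X^{(r)}_u$ be the value of $X_u$ when all boundary values are $\infty$; it is a function of $B_r(u)$. Let $\varepsilon>0$. By Lemma \ref{l:tree}, for $r$ large enough and for every simple $\omega$ we have
\[
Q_\omega>0\qquad\text{and}\qquad\bigl|R_\omega/Q_\omega-p_t(X_u^{(r)})\bigr|\le\varepsilon .
\]
Fix such an $r$. There are finitely many possibilities for the ball and for $\omega$. Hence $|Q_\omega|$ and $|R_\omega|$ are bounded above for all $\omega$, and $Q_\omega$ is bounded away from zero for simple $\omega$, by constants that do not depend on $n$ or $L$. It follows from \eqref{e:ratio} and \eqref{e:bad} that, for $L$ large enough,
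\[
\bigl|\pi_t(u\in S)-p_t(X_u^{(r)})\bigr|\le2\varepsilon .
\]
Average over $u$ and use local convergence. Then let $r\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
The quantity $tP'(t)/(NP(t))$ lies in $[0,1]$. By Proposition \ref{p:dens} and bounded convergence, for $0<t_1<t_2$,
\[
\frac1N\log\frac{P(t_2)}{P(t_1)}\longrightarrow\int_{t_1}^{t_2}\E\,p_t(X_\T(t))\,\frac{dt}{t}.
\]
We have
\[
\frac{p_t(X)}{t}=\frac1{1+t}+\frac{1-q}{(1+t)(X-1+q)} .
\]
At $X=X_\T(t)$, the last term lies in $[0,1/(t(1+t))]$ by \eqref{e:pos}. Now use \eqref{e:large} at $t_2$, together with $m/N\to\E D/2$ and $|O|=o(N)$, and let $t_2\to\infty$. We find that $N^{-1}\log P(t_1)$ converges to
\begin{equation}\label{e:Lambda}
\Lambda(t_1)=\frac{\E D}{2}\log y+\log(1+t_1)-\int_{t_1}^\infty\E\biggl[\frac{1-q}{(1+t)(X_\T(t)-1+q)}\biggr]dt .
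\end{equation}
By \eqref{e:small}, all limit points of $N^{-1}\log P(0)$ lie in the interval
\[
\bigl[\Lambda(t)-\delta\log C-tC^\rho,\ \Lambda(t)\bigr],
\]
for every $t>0$. In particular, the nondecreasing function $\Lambda$ has a finite limit $\Lambda(0+)$. Letting $t\to0$ and then $\delta\to0$, we get $N^{-1}\log P(0)\to\Lambda(0+)$. By \eqref{e:P0}, this is \eqref{e:phi}.

If $x=0$, then $f\equiv y$ and $1-q=y$, so $X_\T(t)=(1+t)y^D$. The integral in \eqref{e:phi} is then the expectation of
\[
\int_1^\infty\frac{ds}{s\,(sy^{D-1}-1)}=-\log(1-y^{1-D}),
\]
and \eqref{e:phi0} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
If $x=0$, then $Y=y$, and \eqref{e:td} reduces to \eqref{e:phi0}. Assume from now on that $x>0$.

For $t>0$, the continuous map $Y\mapsto f((1+t)Y^{d-1})$ sends $[1,y]$ into $(1,y)$, so it has a fixed point $Y_t$. Using $(1+t)Y_t^{d-1}$ as boundary value in Lemma \ref{l:tree}, we see that $X_\T(t)=(1+t)Y_t^d$. Hence the fixed point is unique, and it depends continuously on $t$. Inverting $f$ gives
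\begin{equation}\label{e:param}
(1+t)Y_t^{d-1}=1+\frac{x\beta(Y_t-1)}{y-Y_t}.
\end{equation}
So $t$ is a smooth function of $Y_t$, and $t\mapsto Y_t$ is strictly monotone. Put $b_t=(1+t)Y_t^{d-1}-1$. Then $Y_t=(x\beta+yb_t)/(x\beta+b_t)$, so that $b=b_t$ satisfies
\begin{equation}\label{e:fix}
(1+t)(x\beta+yb)^{d-1}=(1+b)(x\beta+b)^{d-1}.
\end{equation}

Consider the Bethe functional $\Phi(t,b)=\log Z_1-\frac d2\log Z_2$, where
\begin{align*}
Z_1&=(1+t)(x\beta+yb)^d+(q-1)(x\beta+b)^d,\\
Z_2&=(1+b)(x\beta+yb)+(q-1)(x\beta+b).
\end{align*}
At $b=b_t$, equation \eqref{e:fix} and the identity $y+q-1=x\beta$ give
\begin{gather*}
Z_2=(x\beta+b)(X_\T(t)-1+q)>0,\qquad Z_1=(x\beta+b)^{d-1}Z_2,\\
\partial_bZ_2=2(x\beta+yb),\qquad\partial_bZ_1=d\,(x\beta+b)^{d-1}(x\beta+yb).
\end{gather*}
Therefore, along the curve $(t,b_t)$,
\[
\partial_b\Phi=0,\qquad\partial_t\Phi=\frac{Y_t^d}{X_\T(t)-1+q}=\frac{p_t(X_\T(t))}{t}=\Lambda'(t).
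\]
The curve is smoothly parametrized by $Y_t$, so $\Phi(t,b_t)-\Lambda(t)$ is constant. As $t\to\infty$ we have $b_t\ge t\to\infty$, and both functions equal $\log t+\frac d2\log y+o(1)$. The constant is thus zero, and
\begin{equation}\label{e:Bethe}
\Lambda(t)=\frac d2\log(x\beta+b_t)+\Bigl(1-\frac d2\Bigr)\log\bigl((1+t)Y_t^d-1+q\bigr).
\end{equation}

It remains to let $t\to0$. By \eqref{e:param},
\[
d-1\le\frac{Y_t^{d-1}-1}{Y_t-1}<\frac{x\beta}{y-Y_t},
\]
so $Y_t>y-\beta/2$. Hence $Y=\lim_{t\downarrow0}Y_t$ is larger than $1$. Passing to the limit in \eqref{e:param} gives $(y-Y)\sigma=x\beta$, which is \eqref{e:Y}. Consequently $Y-1=\beta(\sigma-x)/\sigma$ and $b_t\to(Y-1)\sigma=\beta(\sigma-x)$. Using also $Y^{d-1}+\sigma-1=Y\sigma$, we obtain
\[
x\beta+b_t\longrightarrow\beta\sigma,\qquad
Y^d-1+q=(Y-1)(Y^{d-1}+\sigma)+q=\frac{\beta}{\sigma}\bigl(Y\sigma^2-xY^{d-1}\bigr)>0 .
\]
Substituting in \eqref{e:Bethe}, and recalling that $\varphi(x,y)=\Lambda(0+)-\log\beta$, we get \eqref{e:td}.
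\end{proof}

\section{Main Results for $y\le1$}\label{s:low}

For $y\le1$, the growth rate no longer depends on $y$.

\begin{theorem}\label{t:low}
Let $(G_n)$ satisfy {\rm\textbf{(A)}} and converge locally to $(\T,o)$. Let $x,y\in[0,1]$ with $(x,y)\ne(0,0)$. If $x=0$, assume that the graphs are bridgeless. Then
\[
\lim_{n\to\infty}\frac1N\log T_{G_n}(x,y)=\lim_{y'\downarrow1}\varphi(x,y').
\]
For $x=0$ the limit equals $\E\log(D-1)$. If the graphs are $d$-regular, then \eqref{e:BC} holds.
\end{theorem}

\begin{corollary}\label{c:conj}
Let $d\ge3$, and let $(G_n)$ be a sequence of $d$-regular graphs satisfying {\rm\textbf{(A)}}. Then $T_{G_n}(x,y)^{1/N}$ converges for all $x,y\ge0$, provided that the graphs are bridgeless when $x=0$. Conjectures {\rm\textbf{(C1)}} and {\rm\textbf{(C2)}} are true.
\end{corollary}

\begin{proof}
At $(0,0)$ the polynomial vanishes. The other points with $x\le1$ are covered by Theorems \ref{t:reg} and \ref{t:low}. For $x>1$ we quote two results on such sequences. By \cite{BC22}, the limit exists when $x\ge1$ and $0\le y\le1$. By \cite{BBC23} for $q\ge2$, and by \cite{RC26} for all $q>0$, the quantity $N^{-1}\log\sum_{A\subseteq E}q^{k(A)}\beta^{|A|}$ converges for every $\beta>0$. Taking $\beta=y-1$ and $q=(x-1)(y-1)$, and using $k(E)=o(N)$, this gives the case $x,y>1$.
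\end{proof}

\begin{remark}
The results of \cite{BC22,BBC23,RC26} are used only in the preceding proof, and only for $x>1$. The example of paths and cycles shows that the lower bound on the degrees in \textbf{(A)} cannot simply be dropped. We do not treat local limits that contain cycles.
\end{remark}

The main step towards Theorem \ref{t:low} is the following comparison.

\begin{proposition}\label{p:y}
Assume {\rm\textbf{(A)}}, and let $0<x\le1$. Then $T_G(x,1)\le e^{o(N)}\,T_G(x,0)$.
\end{proposition}

\begin{proof}
We use Tutte's expansion \cite{Tut54}. Fix a linear order of the edges of a graph $H$, and let $F$ be a maximal spanning forest. An edge of $F$ is \emph{internally active} if it is the smallest edge of its fundamental cut. An edge outside $F$ is \emph{externally active} if it is the smallest edge of its fundamental cycle. If $i(F)$ and $j(F)$ count these two kinds of edges, then $T_H(x,y)=\sum_Fx^{i(F)}y^{j(F)}$, whatever the order.

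For an admissible set $U$, let $G^U$ be the graph $G_U$ with its loops removed. Choose a maximal forest of the graph induced by $U$. Delete the other edges inside $U$, none of which is a bridge when it is deleted, and then contract the forest. By \eqref{e:minor},
\begin{equation}\label{e:GU}
T_G(x,0)\ge x^{|U|}\,T_{G^U}(x,0).
\end{equation}
Fix an order of the edges of $G$. Call an edge of $G^U$ a \emph{root edge} if it is incident to $*$. We order the edges of $G^U$ by putting the root edges first and keeping the order of $G$ within each of the two classes.

Let $0<\delta<1/6$, take $\rho$ from Lemma \ref{l:back}, and fix an integer $L\ge\rho/\delta$. We associate with each maximal spanning forest $F$ of $G$ an admissible set $U$ and a spanning tree $F'$ of $G^U$.

One can remove at most $N/L$ vertices from $F$ so that all remaining components have fewer than $L$ vertices. Indeed, root the components of $F$, repeatedly remove a deepest vertex whose subtree has at least $L$ vertices, and set that subtree aside. Let $S$ consist of the removed vertices and of the $o(N)$ vertices $u$ for which $B_L(u)$ is not a tree. For large $n$, Lemma \ref{l:back} provides an admissible $U\supseteq S$ with $|U|\le3\delta N$. The vertex set of every component of $F-U$ then induces a tree in $G$. Every such component is joined to $U$ by an edge, because $U$ meets each component of $G$. Let $F'$ consist of $F-U$ together with the smallest root edge of each of its components.

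No edge of $G^U$ is externally active for $F'$. A root edge outside $F'$ has a smaller root edge on its fundamental cycle. Any other edge outside $F'$ joins two different components of $F-U$, so its fundamental cycle contains a root edge, which is smaller.

Next, let $e\in F'$ be internally active and not a root edge. Let $M$ be the part of $F'\setminus e$ that does not contain $*$. The fundamental cut of $e$ contains no root edge, so no vertex of $M$ is adjacent to $U$. Hence $e$ is the only edge of $F$ that leaves $M$. The fundamental cut of $e$ for $F$ is therefore the same ordered set of edges, and $e$ is internally active for $F$. As there are at most $\Delta|U|$ root edges, we get
\[
j(F')=0,\qquad i(F')\le i(F)+\Delta|U| .
\]

The forest $F$ is determined by $U$, $F'$ and the set of edges of $F$ that meet $U$. So each pair $(U,F')$ arises from at most $2^{\Delta|U|}$ forests. Using \eqref{e:GU}, we conclude that
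\[
T_G(x,1)=\sum_Fx^{i(F)}\le\sum_U\Bigl(\frac2x\Bigr)^{\Delta|U|}T_{G^U}(x,0)
\le T_G(x,0)\sum_U\Bigl(\frac2x\Bigr)^{(\Delta+1)|U|},
\]
where $U$ runs over the admissible sets with at most $3\delta N$ vertices. The last sum is at most $e^{\eta(\delta)N}$, where $\eta(\delta)\to0$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
The polynomial $T_G$ has nonnegative coefficients and degree at most $m$ in $y$. Thus, for $y'>1$,
\[
0\le\log T_G(x,y')-\log T_G(x,1)\le m\log y' .
\]
Together with Theorem \ref{t:main}, this proves the claim at $y=1$. For $x>0$, the claim for all $y\in[0,1]$ follows from Proposition \ref{p:y} and monotonicity in $y$.

Let $x=0$. The functions $\ell_n(s)=N^{-1}\log T_{G_n}(0,e^s)$ are convex and nondecreasing. Hence, for $s<0<s'$,
\[
0\le\ell_n(0)-\ell_n(s)\le|s|\,\frac{\ell_n(s')-\ell_n(0)}{s'} .
\]
On $[0,\infty)$, the functions $\ell_n$ converge to $\ell(s)=\E\log\sum_{j=1}^{D-1}e^{s(j-D/2)}$, by \eqref{e:phi0} and the case $y=1$. This expression is smooth and even in $s$, so $\ell'(0)=0$. Letting $n\to\infty$ and then $s'\downarrow0$, we obtain $\ell_n(s)\to\ell(0)=\E\log(D-1)$.

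The statement on regular graphs follows from Theorem \ref{t:reg} and Remark \ref{r:root}(b).
\end{proof}

\section{An Application to Orientations and Colourings}\label{s:app}

For a connected graph, $T_G(0,2)$ is the number of strongly connected orientations \cite{LV80}, and $T_G(0,1)$ is the number of distinct indegree sequences of these orientations \cite{Gio07}. We write $d_u$ for the degree of the vertex $u$.

\begin{corollary}\label{c:or}
Let $(G_n)$ be connected bridgeless graphs satisfying {\rm\textbf{(A)}}. The number of strongly connected orientations of $G_n$ is
\[
e^{o(N)}\,2^m\prod_{u\in V}\bigl(1-2^{1-d_u}\bigr),
\]
and the number of their indegree sequences is $e^{o(N)}\prod_{u\in V}(d_u-1)$.
\end{corollary}

\begin{proof}
The degrees are bounded, so every subsequence has a locally convergent subsequence. Along such a subsequence, apply \eqref{e:phi0} with $y=2$, and Theorem \ref{t:low} at $(0,1)$.
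\end{proof}

\begin{remark}
In a uniform random orientation, $u$ is neither a source nor a sink with probability $1-2^{1-d_u}$. On the exponential scale, strong connectivity therefore has the probability that these events would have together if they were independent. Similarly, each indegree in a strongly connected orientation lies between $1$ and $d_u-1$, and the corollary shows that the resulting trivial upper bound is sharp on that scale.
\end{remark}

The chromatic polynomial satisfies $|\chi_G(\lambda)|=\lambda^{k(E)}T_G(1-\lambda,0)$ for $0<\lambda<1$. Theorem \ref{t:low} thus gives its growth rate between its first two integer zeros.

\begin{corollary}\label{c:chrom}
Let $(G_n)$ be $d$-regular graphs satisfying {\rm\textbf{(A)}}, and let $0<\lambda<1$. Then
\[
\lim_{n\to\infty}|\chi_{G_n}(\lambda)|^{1/N}=\frac{(d-1)^{d-1}}{(d^2-2d+\lambda)^{d/2-1}} .
\]
\end{corollary}

For fixed $d\ge3$, a uniform random $d$-regular graph is $d$-connected with probability tending to one, and its number of cycles of any given length is bounded in probability \cite{Bol01}. All the limits above therefore hold in probability for random regular graphs.

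\section{Proofs of the Auxiliary Lemmas}\label{s:proofs}

\begin{proof}[\bf Proof of Lemma \ref{l:back}]
Fix $r\ge1$. Extend $O$ to a maximal set $R$ of vertices whose pairwise distances exceed $2r$. The balls $B_r(z)$, $z\in R$, are disjoint. All but $o(N)$ of them are trees, and these have at least $2^r$ vertices because all degrees are at least $3$. Hence $|R|\le2^{-r}N+o(N)$.

By maximality, every vertex is within distance $2r$ of $R$. So if we join two points of $R$ whenever their distance is at most $4r+1$, the points of $R$ in each component of $G$ form a connected graph. Take a maximal spanning forest of this auxiliary graph, and replace each of its edges by a shortest path in $G$. Together with $R$, these paths form an admissible set $W$ with $|W|\le(4r+1)|R|$. If $r$ is large enough, then $|W|\le\delta N$ for all large $n$.

Given $S$, add to $W$ a shortest path from each vertex of $S$ to $W$. The resulting set is admissible and has at most $\delta N+2r|S|$ vertices.
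\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:exp}]
Process the edges of $E'$ in increasing order, deleting or contracting each of them simultaneously in $H$ and in $K$. Let $H'$ and $K'$ be the current graphs when the edge $e$ is reached. We maintain the property that $K'$ is connected.

Suppose that $e$ is a bridge of $K'$. One of its two sides then contains no terminal. Since the edges outside $E'$ have both endpoints among the terminals, $e$ is also a bridge of $H'$. In this case we contract $e$, using $Z(H')=x\beta Z(H'/e)$. Otherwise we branch, using $Z(H')=Z(H'\setminus e)+\beta Z(H'/e)$. Both identities are in \eqref{e:dc}, and $K'$ stays connected in all cases.

Each branch of this procedure is described by its set $A$ of contracted edges, and $A\in\C(K)$. Conversely, every $A\in\C(K)$ occurs, because an edge outside $A$ is never a bridge of the current graph. Finally, an edge $e\in A$ is a bridge of $K'$ when it is reached if and only if it is a bridge of the spanning subgraph of $K$ with edge set $A\cup\{e':e'>e\}$. So the branch of $A$ carries the coefficient $\beta^{|A|}x^{\iota_K(A)}$.
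\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:tree}]
Put $\gamma(s)=\log f(e^s)$ for $s>0$. This function is positive and nondecreasing, and we claim that it is concave. We can write
\[
f(X)=y\,\frac{X-a}{X-a'},\qquad a=1-\frac{x\beta}{y},\quad a'=1-x\beta,
\]
where $a'\le a$ and $0<a\le1$. With $X=e^s>1$ and $\psi(z)=zX/(X-z)^2$, we have $\gamma''(s)=\psi(a')-\psi(a)$. The function $\psi$ is nonpositive on $(-\infty,0]$ and increasing on $[0,1]$, so $\gamma''\le0$. It follows that
\begin{equation}\label{e:sub}
\gamma(\lambda s)\le\lambda\gamma(s)\qquad\text{for }\lambda\ge1 .
\end{equation}

Let $h=\log(1+t)$ and $s_w=\log X_w$. The recursion \eqref{e:rec} reads $s_w=h+\sum_c\gamma(s_c)$. At depths smaller than $r$, we have $h\le s_w\le h_1:=h+\Delta\log y$. By monotonicity, every solution lies between the solutions $s^-$ and $s^+$ with boundary values $1+t$ and $\infty$, respectively. Let $\lambda_k\ge1$ be the maximum of $s^+_w/s^-_w$ over the vertices at depth $k$. Then $\lambda_{r-1}\le h_1/h$. If $w$ has depth $k\le r-2$, then \eqref{e:sub} gives $s_w^+-h\le\lambda_{k+1}(s_w^--h)$, and hence
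\[
\lambda_k-1\le\Bigl(1-\frac{h}{h_1}\Bigr)(\lambda_{k+1}-1).
\]
So $s_o^+-s_o^-$ tends to zero geometrically in $r$, uniformly in the tree. The intervals $[s_o^-,s_o^+]$ are nested as $r$ increases, because a solution of depth $r+1$ restricts to a solution of depth $r$. This proves the convergence.

It remains to prove \eqref{e:pos}. Take all boundary values equal to $\infty$. We claim that $f(X_w)\ge1-q$ for every $w\ne o$. This is clear if $q=0$. If $q<0$, then $f(\infty)=y\ge1-q$, and $f(1-q)=1-q$ by \eqref{e:f}. If the claim holds for the children of $w$, then $X_w\ge1-q$, so it holds for $w$ by monotonicity of $f$. This proves the claim. Therefore $X_o\ge(1+t)(1-q)$ for every $r$, which gives \eqref{e:pos}.
\end{proof}

\end{document}
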